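\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\so}{\scriptscriptstyle \rm I}
\newcommand{\st}{\scriptscriptstyle \rm I\hspace{-1pt}I}
\newcommand{\per}{\mathop{\rm per}}
\newcommand{\Res}{\mathop{\rm Res}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Optimal sum formulas for the highest coefficient\\[2mm] in $SU(3)$-invariant integrable models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the highest coefficient $Z_{a,b}$ of scalar products in $SU(3)$-invariant models. Belliard, Pakuliak, Ragoucy and Slavnov wrote it as a sum of $\binom{2b}{b}$ determinants and conjectured that a single determinant cannot suffice. We prove that for $a\ge 4b-2$ the least possible number of determinants of Izergin type is exactly $\binom{2b}{b}$, and that for $a\ge 6b-3$ their formula is the only one of this length. We also express the permanent of an arbitrary matrix as a limit of $Z_{a,b}$. It follows that $Z_{a,b}$ is \#P-hard, and that it has a determinant representation of polynomial size, of any type, if and only if ${\rm VP}={\rm VNP}$. The lower bounds extend to scalar products of on-shell and off-shell Bethe vectors.
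\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz, form factors and correlation functions are built from scalar products of Bethe vectors. For $\mathfrak{gl}_2$-based models two determinant formulas make this approach effective. Izergin's formula \cite{Ize87} gives the highest coefficient $K_n$ introduced by Korepin \cite{Kor82}. Slavnov's formula \cite{Sla89} gives the scalar product of an on-shell and an off-shell vector.

For the $SU(3)$-invariant $R$-matrix the highest coefficient $Z_{a,b}$ was defined by Reshetikhin \cite{Res86}, and Wheeler \cite{Whe12} expressed it through $K_n$. Belliard, Pakuliak, Ragoucy and Slavnov \cite{BPRS12a} then obtained a family of sum formulas and integral representations, the shortest sum having $\binom{2\min(a,b)}{\min(a,b)}$ terms. They left open which formula is best. They also conjectured that $Z_{a,b}$ is not a single determinant, which would exclude an $SU(3)$ analog of Slavnov's formula. Similar doubts were expressed in \cite{Whe12}.

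Later work produced sum formulas in the trigonometric case \cite{PRS13}, integral formulas for on-shell/off-shell products \cite{Whe13}, and recursions for the highest coefficient in arbitrary rank \cite{HLPRS17,HLPRS20,LPR25}. Single determinants were found for special scalar products \cite{BPRS12b} and for the superalgebra $\mathfrak{gl}(2|1)$ \cite{HLPRS16}. These results all construct representations. To our knowledge, no lower bound on their length has been proved, and the conjecture has remained open.

Here we sharpen the result of \cite{BPRS12a} by proving matching lower bounds. Since every function is a $1\times1$ determinant, the conjecture requires a choice of admissible determinants, and we treat two choices. For determinants shaped like those of Izergin and Slavnov we prove the conjecture unconditionally. When $a$ is large compared with $b$, we find the exact minimal number of terms and show that the minimal formula is unique. For determinants with arbitrary efficiently computable entries, we prove that the conjecture is equivalent to Valiant's ${\rm VP}\ne{\rm VNP}$.

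Several of our tools are standard. Bounding the number of Slater determinants by the rank of a matrix of values is a known method, see e.g.\ \cite{ZB22}. Obtaining a permanent by squaring the sign of a permutation is familiar from mixed discriminants \cite{Gur05}. Interpolation and elimination of divisions \cite{Str73} are basic in algebraic complexity. The new steps are the exact computation of the rank for $Z_{a,b}$, and a limit that turns columns of the Izergin determinant into arbitrary prescribed vectors.

Section~\ref{S-Def} fixes the notation and recalls what we use from \cite{BPRS12a}. The results are stated in Section~\ref{S-Res} and proved in Sections~\ref{S-rank}--\ref{S-cor}. Two limits of $K_n$ are computed in Appendix~\ref{A-K}.

\section{Definitions and notations\label{S-Def}}

We follow the conventions of \cite{BPRS12a}. For a constant $c\ne0$ let
\begin{equation}
g(x,y)=\frac{c}{x-y},\quad f(x,y)=1+g(x,y),\quad h(x,y)=\frac{f(x,y)}{g(x,y)},\quad t(x,y)=\frac{g(x,y)}{h(x,y)}.
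\end{equation}
A bar marks a set of variables, roman subscripts mark its subsets, and $\bar x_{\check i}=\bar x\setminus x_i$. When a set is an argument of one of these functions, the product over the set is understood. The Izergin determinant is
\begin{equation}\label{K-def}
K_n(\bar x|\bar y)=\Delta'(\bar x)\Delta(\bar y)h(\bar x,\bar y)\det_n t(x_j,y_k),
\end{equation}
where $\Delta(\bar y)=\prod_{j<k}g(y_j,y_k)$ and $\Delta'(\bar x)=\prod_{j>k}g(x_j,x_k)$. \emph{Generic} means outside a proper algebraic subset.

The highest coefficient $Z_{a,b}(\bar t;\bar x|\bar s;\bar y)$, with $\#\bar t=\#\bar x=a$ and $\#\bar s=\#\bar y=b$, is the partition function of a three-color vertex model \cite{Res86,BPRS12a}. Its horizontal lines carry parameters $w\in\{\bar s,\bar x\}$, and its vertical lines carry $\bar t$ and $\bar y$. Depending on the four adjacent colors, a vertex has one of the weights $0,1,g,f$, with arguments $(w,t_k)$ or $(y_k,w)$. Hence
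\begin{equation}\label{ND}
\mathcal N=\mathcal D\,Z_{a,b},\qquad \mathcal D=\prod_{w\in\{\bar s,\bar x\}}\ \prod_{k=1}^a(w-t_k)\prod_{k=1}^b(y_k-w),
\end{equation}
is a sum, over colorings of the edges, of products of $(a+b)^2$ linear forms in the arguments and $c$. In particular, $\mathcal N$ is a polynomial and $Z_{a,b}$ is homogeneous of degree zero.

We need three results of \cite{BPRS12a}. The first is the sum formula (3.9) of that paper:
\begin{multline}\label{sum}
Z_{a,b}(\bar t;\bar x|\bar s;\bar y)=\sum(-1)^n f(\bar s_{\st},\bar t)f(\bar y_{\so},\bar x)f(\bar s_{\so},\bar s_{\st})f(\bar y_{\st},\bar y_{\so})\\
\times K_n(\bar y_{\so}|\bar s_{\so})K_{b-n}(\bar y_{\st}+c|\bar s_{\st})K_{a+n}(\bar s_{\so},\bar x|\bar y_{\so}+c,\bar t).
\end{multline}
It runs over the $\binom{2b}{b}$ pairs of partitions $\bar s=\{\bar s_{\so},\bar s_{\st}\}$, $\bar y=\{\bar y_{\so},\bar y_{\st}\}$ with $\#\bar s_{\so}=\#\bar y_{\so}=n$, $0\le n\le b$. The second is the residue
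\begin{equation}\label{res}
\Res_{s_b=y_b}Z_{a,b}=-cf(y_b,\bar s_{\check b})f(\bar y_{\check b},y_b)f(y_b,\bar x)\,Z_{a,b-1}(\bar t;\bar x|\bar s_{\check b};\bar y_{\check b}).
\end{equation}
The third is a pair of symmetries,
\begin{equation}\label{sym}
\begin{aligned}
Z_{a,b}(\bar t;\bar x|\bar s;\bar y)&=Z_{b,a}(-\bar y;-\bar s|-\bar x;-\bar t)\\
&=f(\bar y,\bar x)f(\bar s,\bar t)\,Z_{b,a}(\bar s+c;\bar y+c|\bar t;\bar x).
\end{aligned}
\end{equation}
They are read off by comparing formulas (3.8) with (3.9), and (3.6) with (3.3), of \cite{BPRS12a}, using $K_n(-\bar x|-\bar y)=K_n(\bar y|\bar x)$.

We now define the two classes of representations. Fix $\bar x,\bar s,\bar y$ and a disc $\Omega\subset\mathbb C$ containing no point of $\{\bar x,\bar s,\bar y\}+c\mathbb Z$. A \emph{representation of Izergin type of length $R$} with respect to $\bar t$ is an identity
\begin{equation}\label{Iz-type}
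Z_{a,b}=\Delta(\bar t)\sum_{\nu=1}^R\det_a\phi_{\nu,j}(t_k),\qquad t_1,\dots,t_a\in\Omega.
\end{equation}
The $\phi_{\nu,j}$ are arbitrary functions of one variable and may depend on the fixed parameters in any way. Prefactors $\prod_k\chi(t_k)$ can be absorbed into them. Additional columns independent of $\bar t$ can be removed by row operations. Thus Izergin's formula, and Slavnov's formula as a function of the off-shell variables, have this form with $R=1$, while \eqref{sum} has it with $R=\binom{2b}{b}$.

For the second class set $c=1$. A \emph{determinant representation of size $S$} is an identity $Z_{a,b}=\sum_\nu\Phi_\nu\det M_\nu$ with at most $S$ matrix entries in total, in which all the entries and prefactors are computed from the arguments and complex constants by at most $S$ operations $+,-,\times,/$. Each entry may now depend on all the variables. The determinant formulas of \cite{Ize87,Sla89,BPRS12b} have size polynomial in the number of variables.

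Finally, we recall some facts about the permanent $\per A=\sum_\pi\prod_iA_{i\pi(i)}$. Computing it for matrices with entries $0,1$ is \#P-hard \cite{Val79a}. Over $\mathbb C$, the class VP consists of the families of polynomials of polynomially bounded degree that can be computed by polynomially many operations $+,-,\times$. The class VNP consists of their sums over polynomially many Boolean variables. One has ${\rm VP}={\rm VNP}$ if and only if the permanent is in VP \cite{Val79b}. The hypothesis \#ETH states that counting the solutions of a 3-CNF formula takes time exponential in the number of variables. Under \#ETH, the permanent of a matrix with entries $0,\pm1$, of which $e$ are nonzero, cannot be computed in time $2^{o(e)}$ \cite[Theorem 1.3]{DHMTW}.

\section{Main results\label{S-Res}}

\subsection{The minimal number of determinants}

\begin{thm}\label{T1}
Let $\bar x,\bar s,\bar y$ be generic, and let $R_{a,b}$ be the least length of a representation \eqref{Iz-type}.
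\begin{itemize}
\item[(i)] If $a\ge4b-2$, then $R_{a,b}=\binom{2b}{b}$.
\item[(ii)] For all $a,b$ one has $R_{a,b}\ge\binom{2m}{m}$, where $m=\min\bigl(b,\lfloor\frac{a+2}{4}\rfloor\bigr)$. In particular, $R_{a,b}=1$ if and only if $a\le1$ or $b=0$.
\item[(iii)] If $a\ge6b-3$, the shortest representation is unique: up to order, its terms are those of \eqref{sum}.
\end{itemize}
Statements (i), (ii) and the uniqueness also hold with respect to $\bar x$. With $a$ and $b$ exchanged, they hold with respect to $\bar s$ or $\bar y$.
\end{thm}

\subsection{The permanent as a limit of $Z_{a,b}$}

Let $E\subset\{1,\dots,d\}^2$ contain the diagonal, and let $A$ be a $d\times d$ matrix with $A_{ij}=0$ outside $E$. Put $b=3\#E$ and $a=2b^2$. Introduce parameters $\kappa,\epsilon$ and set $c=\kappa^2$,
\begin{equation}\label{points}
\begin{gathered}
s_{ij\alpha}=i+j\kappa+\alpha c,\qquad (i,j)\in E,\quad\alpha=0,1,2,\\
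y_k=d+k,\qquad u_k=d+b+k,\qquad v_{kp}=d+2b+k+pc,
\end{gathered}
\end{equation}
where $1\le k\le b$ and $0\le p\le2b-1$. The set $\bar s$ is ordered lexicographically.

Define functions $\psi_1,\dots,\psi_b$ on the $2b$ points $\{\bar s,\bar u\}$. For $k>3d$ let $\psi_k(w)=t(w,y_k+c)$. For $k\le3d$ let $\psi_k$ vanish on $\bar u$, and let
\begin{equation}\label{psi}
\psi_k(s_{ij0})=\delta_{k,i},\qquad\psi_k(s_{ij1})=\delta_{k,d+j},\qquad\psi_k(s_{ij2})=A_{ij}\,\delta_{k,2d+j}.
\end{equation}
We will see that the linear systems
\begin{equation}\label{tau}
\sum_{p=0}^{2b-1}\tau_{kp}\,t(w,v_{kp})=D(\kappa)\psi_k(w),\qquad w\in\{\bar s,\bar u\},
\end{equation}
have unique solutions. We choose a nonzero polynomial $D$, independent of $A$, that clears the denominators, so that the $\tau_{kp}$ are integer polynomials in $\kappa$ and $A$. The remaining two sets of arguments are
\begin{equation}\label{xt}
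\bar x=\bar u\cup\{v_{kp}:\ p\le2b-2\},\qquad \bar t=\{v_{kp}+\epsilon(\tau_{kp}+\epsilon)\}.
\end{equation}
Each of them has $a$ elements.

\begin{thm}\label{T2}
With these arguments, let $F(A)=Z_{a,b}(\bar t;\bar x|\bar s;\bar y)\prod_{k=1}^b(\tau_{k0}+\epsilon)$, and let $\mathbf I$ be the identity matrix. Then
\begin{equation}\label{perm}
\per A=\lim_{\kappa\to0}\ \lim_{\epsilon\to0}\ \frac{F(A)}{F(\mathbf I)}.
\end{equation}
\end{thm}

Call a point \emph{regular} if $c=1$ and no two arguments differ by $0,\pm1,\pm2$. At such points \eqref{sum} and \eqref{sym} give $Z_{a,b}$ in time $4^{\min(a,b)}$ times a polynomial in the length of the input.

\begin{cor}\label{C1}
\begin{itemize}
\item[(i)] Evaluating $Z_{a,b}$ at rational regular points is \#P-hard. Under \#ETH it cannot be done in time $2^{o(\min(a,b))}$ times a polynomial in the length of the input.
\item[(ii)] The functions $Z_{a,b}$ have determinant representations of size polynomial in $a+b$ if and only if ${\rm VP}={\rm VNP}$ over $\mathbb C$.
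\end{itemize}
\end{cor}

{\sl Remark.} The separation ${\rm VP}\ne{\rm VNP}$ is announced in the recent preprint \cite{OAI26}. We have not examined that work, and none of our proofs uses it. If the separation holds over $\mathbb C$, then (ii) rules out all determinant representations of polynomial size.

\subsection{Scalar products with an on-shell vector}

Let $\mathcal S_{a,b}$ be the scalar product of an on-shell dual Bethe vector with parameters $\bar t,\bar s$ and an off-shell Bethe vector with parameters $\bar x,\bar y$. We work in the generalized model, with the normalization of \cite{BPRS12b}. There the ratios of vacuum eigenvalues $r_1,r_3$ are free functions. The Bethe equations fix $r_1(t_j)$ and $r_3(s_j)$, but not $r_1(x_j)$ and $r_3(y_j)$. It is enough to consider the special case
\[
r_1(x_j)=\mu,\qquad r_3(y_j)=\lambda\qquad\text{for all }j,
\]
which any analog of Slavnov's formula must cover. Then $\mathcal S_{a,b}$ is a rational function of $\bar t,\bar x,\bar s,\bar y,\mu,\lambda$.

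\begin{cor}\label{C2}
For generic parameters, a representation of $\mathcal S_{a,b}$ of Izergin type with respect to $\bar x$ has length at least $\binom{2m}{m}$, with $m$ as in Theorem~\ref{T1}. The same holds with respect to $\bar y$, with $a$ and $b$ exchanged. Corollary~\ref{C1}(i) holds for $\mathcal S_{a,b}$, and $\mathcal S_{a,b}$ has no determinant representations of polynomial size unless ${\rm VP}={\rm VNP}$.
\end{cor}

\section{Proof of the bounds on the number of determinants\label{S-rank}}

For a function $\Psi$ on $\Omega^a$, let $\mathcal L_k(\Psi)$ be the span of the functions of $t_1,\dots,t_k$ obtained by fixing the other variables. Put $\rho_k(\Psi)=\dim\mathcal L_k(\Psi)$. This is the rank of the matrix of values of $\Psi$, with rows labeled by $(t_1,\dots,t_k)$ and columns by $(t_{k+1},\dots,t_a)$.

Suppose that $\Psi=\sum_{\nu=1}^R\det\phi_{\nu,j}(t_k)$, and let $V_\nu$ be the span of $\phi_{\nu,1},\dots,\phi_{\nu,a}$. The Laplace expansion gives
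\begin{equation}\label{Lap}
\mathcal L_k(\Psi)\subset\sum_{\nu=1}^R\Lambda^kV_\nu,\qquad\rho_k(\Psi)\le R\binom ak.
\end{equation}
A nonvanishing factor $\prod_k\chi(t_k)$ affects neither $R$ nor $\rho_k$. We may therefore work with
\begin{equation}
\Psi=\frac{Z_{a,b}}{\Delta(\bar t)\,h(\bar s,\bar t)\,g(\bar x,\bar t)}.
\end{equation}
The minors of its matrix of values are rational functions. Hence, to bound $\rho_k$ from below, we may use any points where $\Psi$ is nonsingular, whether or not they lie in $\Omega$.

\begin{prop}\label{P-rank}
If $b\ge1$ and $2b-1\le k\le a-2b+1$, then $\rho_k(\Psi)=\binom{2b}{b}\binom ak$ for generic $\bar x,\bar s,\bar y$.
\end{prop}

\begin{proof}
The upper bound follows from \eqref{sum} and \eqref{Lap}. For the lower bound, let $\bar\xi=\{\bar s,\bar y+c\}$, and label each term of \eqref{sum} by the set $\bar\sigma=\{\bar s_{\st},\bar y_{\so}+c\}$. This set runs over all $b$-element subsets of $\bar\xi$. Substituting \eqref{K-def} for $K_{a+n}$ and using $f(\bar s_{\st},\bar t)h(\bar s_{\so},\bar t)=h(\bar s,\bar t)g(\bar s_{\st},\bar t)$, we get
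\begin{equation}\label{Psi}
\Psi=\sum_{\bar\sigma}C_{\bar\sigma}\,g(\bar\sigma,\bar t)\,\det_{a+n}\Bigl(\,t(w,y+c)\ \Big|\ \frac{t(w,t_l)}{t(\bar x,t_l)}\,\Bigr).
\end{equation}
The rows are labeled by $w\in\{\bar s_{\so},\bar x\}$, and the columns by $y\in\bar y_{\so}$ and $l=1,\dots,a$. The coefficients $C_{\bar\sigma}$ do not depend on $\bar t$. They are products of factors $f,g,h$ and Izergin determinants, so they are generically nonzero.

The function $1/t(x_i,z)$ is a polynomial in $z$ with zeros $z=x_i$ and $z=x_i+c$. If $t_l$ equals one of these zeros, the column of $t_l$ in \eqref{Psi} has a single nonzero entry. This entry lies in the row $x_i$ and equals $1/t(\bar x_{\check i},t_l)$.

For $J\subset I\subset\{1,\dots,a\}$, consider the point $(z_i)_{i\in I}$ with $z_i=x_i$ for $i\in J$ and $z_i=x_i+c$ for $i\in I\setminus J$. Restrict the matrix of values to the rows $(I,J)$ with $\#I=k$ and the columns $(I',J')$ with $\#I'=a-k$.

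If $I\cap I'\ne\emptyset$, every determinant in \eqref{Psi} has two proportional columns, and the value of $\Psi$ is zero. The restricted matrix therefore splits into $\binom ak$ blocks, one for each pair of complementary sets $I,I'$. In such a block the determinant in \eqref{Psi} equals
\[
\pm\det_n t(s,y+c)\ \prod_{i=1}^a\frac1{t(\bar x_{\check i},z_i)},\qquad s\in\bar s_{\so},\quad y\in\bar y_{\so},
\]
with a sign depending only on $I$. Moreover, $g(\bar\sigma,x_i)=g(\bar\sigma,x_i+c)f(x_i,\bar\sigma)$. Up to nonzero factors of its rows and columns, the block is thus
\begin{equation}\label{block}
\sum_{\bar\sigma}U_{J,\bar\sigma}\,B_{\bar\sigma}\,U_{J',\bar\sigma},\qquad U_{J,\bar\sigma}=\prod_{i\in J}f(x_i,\bar\sigma),
\end{equation}
where $B_{\bar\sigma}=C_{\bar\sigma}\,g(\bar\sigma,\bar x+c)\det_n t(s,y+c)$ is generically nonzero.

It remains to show that the matrix $(U_{J,\bar\sigma})_{J\subset I}$ generically has full column rank whenever $\#I\ge2b-1$. One specialization of $\bar x$ suffices. We may assume that $I$ contains $1,\dots,2b-1$, and we set $x_i=\xi_i-c$ for these $i$, keeping $\bar\xi$ generic. Then $f(x_i,\bar\sigma)=0$ exactly when $\xi_i\in\bar\sigma$. Let
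\[
J(\bar\sigma)=\{i\le2b-1:\ \xi_i\notin\bar\sigma\}.
\]
This set determines $\bar\sigma$, because $\#\bar\sigma=b$. The entry $U_{J(\bar\sigma),\bar\sigma'}$ is nonzero exactly when $J(\bar\sigma)\subset J(\bar\sigma')$. The rows $J(\bar\sigma)$ thus form a triangular matrix with nonzero diagonal. Since both $k$ and $a-k$ are at least $2b-1$, each block \eqref{block} has rank $\binom{2b}{b}$.
\end{proof}

We turn to Theorem~\ref{T1}. For $b=0$ it reduces to Izergin's formula, so let $b\ge1$. Statement (i) follows from \eqref{Lap} and Proposition~\ref{P-rank} with $k=2b-1$.

For (ii), observe that the prefactor in \eqref{res} does not depend on $\bar t$. A nonzero minor for $Z_{a,b-1}$ is then a limit of rescaled minors for $Z_{a,b}$. Hence the generic value of $\rho_k$ does not decrease with $b$. If $m\ge1$, we have $a\ge4m-2$, and Proposition~\ref{P-rank} applied to $Z_{a,m}$ gives
\begin{equation}\label{rho-m}
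\rho_{2m-1}(\Psi)\ge\binom{2m}{m}\binom a{2m-1}.
\end{equation}
Together with \eqref{Lap}, this proves the bound. If $a\ge2$, then $m\ge1$ and $R_{a,b}\ge2$. If $a\le1$, one term is trivially enough.

For (iii), put $j=2b-1$, so that $a\ge3j$. Let $V_{\bar\sigma}$ be the $a$-dimensional spaces of functions attached to the terms of \eqref{Psi}. Let $V'_\nu$ be the spaces attached to another representation of length $\binom{2b}{b}$. Proposition~\ref{P-rank} applies for $k=j$ and $k=2j$, so \eqref{Lap} is an equality for both representations:
\begin{equation}\label{direct}
\mathcal L_k(\Psi)=\bigoplus_{\bar\sigma}\Lambda^kV_{\bar\sigma}=\bigoplus_\nu\Lambda^kV'_\nu,\qquad k=j,\ 2j.
\end{equation}

Take linearly independent $\phi_1,\dots,\phi_{2j}\in V'_\nu$. By \eqref{direct}, the function $\omega=\det\phi_i(t_l)$ is a sum of elements $\omega_{\bar\sigma}\in\Lambda^{2j}V_{\bar\sigma}$. The sum of the spaces $\Lambda^jV_{\bar\sigma}$ is direct, so
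\[
\sum_{\bar\sigma}\rho_j(\omega_{\bar\sigma})=\rho_j(\omega)\le\binom{2j}{j}.
\]
On the other hand, every nonzero antisymmetric function of $2j$ variables has $\rho_j\ge\binom{2j}{j}$. Indeed, take a point where it does not vanish, and label rows and columns by the $j$-element subsets of the coordinates of that point. The resulting matrix has exactly one nonzero entry in each row and column.

Consequently only one $\omega_{\bar\sigma}$ is nonzero, and all the $\phi_i$ belong to the corresponding $V_{\bar\sigma}$. Thus $V'_\nu$ is covered by the finitely many spaces $V_{\bar\sigma}$. It must lie in one of them, and then coincides with it by dimension. Each term of the second representation is therefore proportional to a term of \eqref{Psi}. By (i) the latter terms are linearly independent, which proves (iii).

Finally, by \eqref{sym}, any of the four sets can be moved to the first position at the cost of a shift, a reflection and a factor of the form $\prod_k\chi(t_k)$. These operations preserve $\rho_k$ and the class of representations \eqref{Iz-type}. This gives the last assertion of the theorem. \qed

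\section{Proof of the representation for the permanent\label{S-perm}}

Throughout this section $\kappa>0$ is sufficiently small. At $\kappa=0$ the points \eqref{points} satisfy $s<y<u<v$. By Proposition~\ref{PA1}, the determinants
\begin{equation}\label{nonzero}
\det_{2b}t(w,v_{kp})\quad(k\text{ fixed},\ w\in\{\bar s,\bar u\}),\qquad\det_bt(u_l,y_k+c)
\end{equation}
are then nonzero, since the limiting permanents have entries of one sign. In particular, the systems \eqref{tau} have unique solutions.

We first take the limit $\epsilon\to0$ in each term of \eqref{sum}. Only $K_{a+n}$ needs attention. We apply Proposition~\ref{PA2} with $\bar w=\{\bar s_{\so},\bar u\}$, $\bar\eta=\bar y_{\so}+c$, $r=b$ and $L=2b-1$. Due to \eqref{tau}, the determinant arising in the limit is
\begin{equation}\label{lim-det}
D^b\det_{n+b}\bigl(\,t(w,y+c)\ \big|\ \psi_k(w)\,\bigr),\qquad w\in\{\bar s_{\so},\bar u\},\quad y\in\bar y_{\so},\quad1\le k\le b.
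\end{equation}

This determinant fixes the partition of $\bar y$. If $y_k\in\bar y_{\so}$ for some $k>3d$, two of its columns coincide. Otherwise $\bar y_{\so}\subset\{y_1,\dots,y_{3d}\}$. The $b$ rows labeled by $\bar u$ have nonzero entries in at most $n+b-3d$ columns, so the determinant vanishes unless $n\ge3d$. Only $\bar y_{\so}=\{y_1,\dots,y_{3d}\}$ survives. The matrix is then block triangular, and \eqref{lim-det} equals
\begin{equation}\label{two-det}
\pm D^b\,\det_bt(u_l,y_k+c)\ \det_{3d}\psi_k(s),\qquad s\in\bar s_{\so},
\end{equation}
with a sign independent of $\bar s_{\so}$.

Consider now the partition of $\bar s$. By \eqref{psi}, the last matrix in \eqref{two-det} splits into three blocks, corresponding to $\alpha=0,1,2$. If it is nonsingular, then for every $i$ the subset $\bar s_{\so}$ contains exactly one element $s_{ij0}$. Denote its second index by $j=\pi(i)$. Since $f(s,s+c)=0$, the factor $f(\bar s_{\so},\bar s_{\st})$ in \eqref{sum} vanishes unless $s_{ij1}$ and $s_{ij2}$ also belong to $\bar s_{\so}$. This accounts for all $3d$ elements:
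\begin{equation}
\bar s_{\so}=\{s_{i\pi(i)\alpha}:\ 1\le i\le d,\ \alpha=0,1,2\}.
\end{equation}
The second block is nonsingular only if $\pi$ is a permutation. In that case the three blocks have determinants $1$, ${\rm sgn}\,\pi$ and ${\rm sgn}\,\pi\prod_iA_{i\pi(i)}$. Grouping the rows by $\alpha$ costs a sign independent of $\pi$, and the two factors ${\rm sgn}\,\pi$ cancel. We arrive at
\begin{equation}\label{F-lim}
\lim_{\epsilon\to0}F(A)=C\sum_\pi W_\pi\prod_{i=1}^dA_{i\pi(i)},
\end{equation}
where $\pi$ runs over the permutations with all $(i,\pi(i))\in E$. The constant $C$ is independent of $A$ and $\pi$, and it is nonzero by \eqref{nonzero}. The weights are
\begin{multline}\label{W}
W_\pi=\Delta'(\bar s_{\so})\,f(\bar s_{\so},\bar s_{\st})\,K_{3d}(\bar y_{\so}|\bar s_{\so})\,K_{b-3d}(\bar y_{\st}+c|\bar s_{\st})\\
\times f(\bar s_{\st},\bar v)\,g(\bar x,\bar s_{\so})\,h(\bar s_{\so},\bar y_{\so}+c)\,h(\bar s_{\so},\bar v).
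\end{multline}

It remains to let $\kappa\to0$. Then $s_{ij\alpha}\to i$, so the limits of $\bar s_{\so}$ and $\bar s_{\st}$, counted with multiplicity, do not depend on $\pi$. We examine the factors of \eqref{W} in turn.
\begin{itemize}
\item In $\Delta'(\bar s_{\so})$, each triple $\{s_{ij0},s_{ij1},s_{ij2}\}$ contributes $1/2$. Every other pair contributes $c/(i-i'+o(1))$ with $i>i'$.
\item No triple is split between $\bar s_{\so}$ and $\bar s_{\st}$. The differences in $f(\bar s_{\so},\bar s_{\st})$ are therefore at least $\kappa-2\kappa^2$ in absolute value. As $c=\kappa^2$, this factor tends to $1$.
\item By Proposition~\ref{PA1}, each of the two Izergin determinants is asymptotic to a power of $c$ times a positive permanent independent of $\pi$.
\item In the second line of \eqref{W}, the two arguments of every function have different limits. This line is asymptotic to a power of $c$ times a nonzero number independent of $\pi$.
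\end{itemize}
Hence $W_\pi/W_{\rm id}\to1$ for every $\pi$. Since \eqref{F-lim} gives $F(\mathbf I)\to CW_{\rm id}$ as $\epsilon\to0$, we obtain \eqref{perm}. \qed

\section{Proofs of the corollaries\label{S-cor}}

By Cramer's rule, $D$ and $\tau_{kp}$ can be computed in time polynomial in $b$. Their degrees are polynomial in $b$, and the $\tau_{kp}$ are affine in $A$. Let square brackets indicate the matrix used in \eqref{points}--\eqref{xt}. Then \eqref{ND} gives $F(A)/F(\mathbf I)=P/Q$, where
\begin{equation}
P=\mathcal N[A]\,\mathcal D[\mathbf I]\prod_k(\tau_{k0}[A]+\epsilon),\qquad
Q=\mathcal N[\mathbf I]\,\mathcal D[A]\prod_k(\tau_{k0}[\mathbf I]+\epsilon).
\end{equation}
These are polynomials in $\epsilon,\kappa,A$ whose degrees are polynomial in $b$.

\medskip

{\sl Proof of Corollary~\ref{C1}(i).} Suppose that we can evaluate $Z_{a,b}$ at rational regular points. Then we can evaluate $\mathcal N$ at any rational point with $c\ne0$. To see this, rescale to $c=1$ and draw a line through the point in a direction with pairwise distinct integer coordinates. Each pair of arguments makes at most five points of this line irregular. We can thus interpolate $\mathcal N$ along the line from $(a+b)^2+1$ regular points.

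Now let $A$ have entries $0,\pm1$, of which $e$ are nonzero. We may assume $e\ge d$, since otherwise $\per A=0$. Let $E$ be the union of the support of $A$ and the diagonal, so that $\min(a,b)=b\le6e$. Interpolation on a grid of positive integer values of $\epsilon$ and $\kappa$ gives all the coefficients of $P$ and $Q$, and the limit \eqref{perm} is read off from them. The reduction takes polynomial time and evaluates $Z_{a,b}$ only for this pair $a,b$. Both claims follow from the results of \cite{Val79a,DHMTW} recalled in Section~\ref{S-Def}. \qed

\medskip

{\sl Proof of Corollary~\ref{C1}(ii).} The description of $\mathcal N$ after \eqref{ND} shows that it belongs to VNP. If ${\rm VP}={\rm VNP}$, then $Z_{a,b}=\mathcal N/\mathcal D$ is itself a representation of polynomial size.

Conversely, suppose that such representations exist. A determinant can be computed by polynomially many operations \cite{Ber84}. Hence so can $Z_{a,b}$ and, by homogeneity, so can $\mathcal N$ with variable $c$. By Strassen's theorem \cite{Str73}, divisions can be eliminated from the computation of a polynomial at a cost polynomial in its degree and in the length of the computation. We may therefore substitute \eqref{points}--\eqref{xt}, with $E=\{1,\dots,d\}^2$, without dividing by zero. This computes $P$ and $Q$ by polynomially many operations.

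Let $P_0(A)$ be the lowest nonzero coefficient of $P$, taken first in $\epsilon$ and then in $\kappa$. Define $Q_0(A)$ in the same way. For generic $A$ the limit \eqref{perm} is finite and nonzero, so $\per A=P_0(A)/Q_0(A)$. By interpolation, $P_0$ and $Q_0$ are linear combinations of polynomially many values of $P$ and $Q$. Applying Strassen's theorem once more, we find that the permanent is in VP. \qed

\medskip

{\sl Proof of Corollary~\ref{C2}.} In our variables, Reshetikhin's formula \cite{Res86}, \cite[(6.1)]{BPRS12b} reads
\begin{multline}
\mathcal S_{a,b}=\sum\mu^k\lambda^n\,r_1(\bar t_{\st})r_3(\bar s_{\st})f(\bar t_{\so},\bar t_{\st})f(\bar x_{\st},\bar x_{\so})f(\bar s_{\st},\bar s_{\so})f(\bar y_{\so},\bar y_{\st})\\
\times f(\bar s_{\so},\bar t_{\so})f(\bar y_{\st},\bar x_{\st})\,Z_{a-k,n}(\bar t_{\st};\bar x_{\st}|\bar s_{\so};\bar y_{\so})\,Z_{k,b-n}(\bar x_{\so};\bar t_{\so}|\bar y_{\st};\bar s_{\st}).
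\end{multline}
The sum runs over partitions of all four sets with $\#\bar t_{\so}=\#\bar x_{\so}=k$ and $\#\bar s_{\so}=\#\bar y_{\so}=n$. The Bethe equations imply $r_1(\bar t)=f(\bar s,\bar t)$. Thus $\mathcal S_{a,b}$ is a polynomial of degrees at most $a$ in $\mu$ and $b$ in $\lambda$, and the coefficient of $\mu^0\lambda^b$ is $f(\bar s,\bar t)Z_{a,b}$.

As observed in \cite{BPRS12a}, the highest coefficient is in this sense a special case of the scalar product. It can be recovered by interpolation from $(a+1)(b+1)$ values of $\mathcal S_{a,b}$, which transfers the lower bounds of Corollary~\ref{C1}.

Next, consider the matrices of values with respect to $\bar x$ or $\bar y$. Up to a nonzero factor, a minor for $Z_{a,b}$ is the coefficient of the top power of $\lambda$, at $\mu=0$, in the same minor for $\mathcal S_{a,b}$. The bound \eqref{rho-m}, carried over to these sets by \eqref{sym}, therefore holds for $\mathcal S_{a,b}$ at generic parameters. Now \eqref{Lap} completes the proof. \qed

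\section*{Conclusion}

The sum formula \eqref{sum} of \cite{BPRS12a} is optimal in two senses. Among representations of Izergin type, it is the shortest for $a\ge4b-2$ and the only shortest one for $a\ge6b-3$. Among all methods of evaluation, its exponential dependence on $\min(a,b)$ is unavoidable under \#ETH.

Some questions remain. For $a<4b-2$ we have bounded $R_{a,b}$ but have not determined it in general. Our statements on scalar products concern the generalized model, and they do not exclude determinant formulas for special vectors or special functions $r_1,r_3$. We have not treated the trigonometric $R$-matrix.

\appendix

\section{Two limits of $K_n$\label{A-K}}

The first limit is classical and amounts to Borchardt's identity.

\begin{prop}\label{PA1}
As a function of $\bar x,\bar y,c$, the ratio $c^{-n}K_n(\bar x|\bar y)$ has poles only at $x_j=y_k$. At $c=0$ it equals $\per\bigl(1/(x_j-y_k)\bigr)$.
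\end{prop}

\begin{proof}
By \cite[(A.3)]{BPRS12a}, $K_n$ is the sum over all permutations of $\bar x$ of
\[
\prod_jg(x_j,y_j)\prod_{j>k}f(x_j,y_k)f(x_k,x_j).
\]
The simple poles at $x_j=x_k$ cancel by symmetry, and $f=1$ at $c=0$.
\end{proof}

The second limit refines the cancellation of poles noted in \cite[Proposition A.1]{BPRS12a}. Consider $r$ strings $v_{kp}=v_{k0}+pc$, where $1\le k\le r$ and $0\le p\le L$. Let $\bar v$ be the set of all their points, and let $\bar z$ be the subset with $p<L$. Let $\bar w,\bar\eta$ be sets with $\#\bar w=\#\bar\eta+r$. Assume that all these points are distinct, and that differences $\pm c$ occur only within one string or within $\bar w$.

\begin{prop}\label{PA2}
Let $t_{kp}=v_{kp}+\epsilon(\tau_{kp}+\epsilon)$, with arbitrary complex $\tau_{kp}$. Then
\begin{multline}
\lim_{\epsilon\to0}\ \prod_{k=1}^r(\tau_{k0}+\epsilon)\;K_{\#\bar w+rL}(\bar w,\bar z|\bar\eta,\bar t)
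=\Gamma\,\Delta'(\bar w)\Delta(\bar\eta)\,h(\bar w,\bar\eta)\,g(\bar z,\bar w)\,h(\bar w,\bar v)\\
\times g(\bar\eta,\bar v)\,h(\bar z,\bar\eta)\,\det\Bigl(\,t(w,\eta)\ \Big|\ \sum_{p=0}^L\tau_{kp}\,t(w,v_{kp})\,\Bigr).
\end{multline}
The rows are labeled by $w\in\bar w$, and the columns by $\eta\in\bar\eta$ and $k=1,\dots,r$. The constant $\Gamma$ is nonzero and depends only on $\bar v$ and $c$.
\end{prop}

\begin{proof}
Put $\theta_{kp}=t_{kp}-v_{kp}$. In the determinant \eqref{K-def}, multiply the column of $t_{kp}$ by $\theta_{kp}$. We have $t(x,y)=g(x,y)-g(x+c,y)$. Hence the row of $v_{kp}\in\bar z$ now has the entry $-c+O(\epsilon)$ in the column $(k,p)$ and the entry $c+O(\epsilon)$ in the column $(k,p+1)$. All the other entries in the columns of $\bar t$ are $O(\epsilon)$.

For each $k$, add the columns $(k,1),\dots,(k,L)$ to the column $(k,0)$ and divide the result by $\epsilon$. The terms $\pm c$ cancel, so the new column has a finite limit. In the row $w$ this limit is $\sum_p\tau_{kp}t(w,v_{kp})$.

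The columns with $p\ge1$ tend to zero in the rows $\bar w$. In the rows $\bar z$ they tend to a triangular matrix with diagonal entries $c$. The limiting matrix is thus block triangular, and the original determinant equals
\[
\pm\frac{\epsilon^rc^{rL}}{\prod_{k,p}\theta_{kp}}\Bigl[\det\Bigl(\,t(w,\eta)\ \Big|\ \sum_p\tau_{kp}\,t(w,v_{kp})\Bigr)+O(\epsilon)\Bigr],
\]
with a sign depending only on $r$ and $L$.

In the prefactor of \eqref{K-def}, the only factors tending to zero are $h(v_{k,p-1},t_{kp})=-\theta_{kp}/c$ with $p\ge1$. They cancel the corresponding $\theta_{kp}$ in the denominator, leaving $\epsilon^r/\prod_k\theta_{k0}=1/\prod_k(\tau_{k0}+\epsilon)$. All the other factors have finite nonzero limits. Those involving $\bar w$ or $\bar\eta$ are displayed in the statement, and the rest make up $\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ize87} A. G. Izergin, Sov. Phys. Dokl. {\bf 32} (1987) 878.

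\bibitem{Kor82} V. E. Korepin, Commun. Math. Phys. {\bf 86} (1982) 391.

\bibitem{Sla89} N. A. Slavnov, Theor. Math. Phys. {\bf 79} (1989) 502.

\bibitem{Res86} N. Yu. Reshetikhin, Zap. Nauchn. Sem. LOMI {\bf 150} (1986) 196.

\bibitem{Whe12} M. Wheeler, {\it Scalar products in generalized models with $SU(3)$-symmetry}, arXiv:1204.2089.

\bibitem{BPRS12a} S. Belliard, S. Pakuliak, E. Ragoucy, N. A. Slavnov, {\it Highest coefficient of scalar products in $SU(3)$-invariant integrable models}, arXiv:1206.4931.

\bibitem{PRS13} S. Pakuliak, E. Ragoucy, N. A. Slavnov, {\it Scalar products in models with $GL(3)$ trigonometric $R$-matrix. Highest coefficient}, arXiv:1311.3500.

\bibitem{Whe13} M. Wheeler, {\it Multiple integral formulae for the scalar product of on-shell and off-shell Bethe vectors in $SU(3)$-invariant models}, arXiv:1306.0552.

\bibitem{HLPRS17} A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy, N. A. Slavnov, {\it Scalar products of Bethe vectors in the models with $\mathfrak{gl}(m|n)$ symmetry}, arXiv:1704.08173.

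\bibitem{HLPRS20} A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy, N. A. Slavnov, {\it Actions of the monodromy matrix elements onto $\mathfrak{gl}(m|n)$-invariant Bethe vectors}, arXiv:2005.09249.

\bibitem{LPR25} A. Liashyk, S. Pakuliak, E. Ragoucy, {\it Scalar products and norm of Bethe vectors in $\mathfrak o_{2n+1}$ invariant integrable models}, arXiv:2503.01578.

\bibitem{BPRS12b} S. Belliard, S. Pakuliak, E. Ragoucy, N. A. Slavnov, {\it The algebraic Bethe ansatz for scalar products in $SU(3)$-invariant integrable models}, arXiv:1207.0956.

\bibitem{HLPRS16} A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy, N. A. Slavnov, {\it Scalar products of Bethe vectors in models with $\mathfrak{gl}(2|1)$ symmetry 1}, arXiv:1605.09189.

\bibitem{ZB22} A. Zweig, J. Bruna, {\it Towards antisymmetric neural ansatz separation}, arXiv:2208.03264.

\bibitem{Gur05} L. Gurvits, {\it On the complexity of mixed discriminants and related problems}, Proc. MFCS 2005, 447.

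\bibitem{Str73} V. Strassen, {\it Vermeidung von Divisionen}, J. Reine Angew. Math. {\bf 264} (1973) 184.

\bibitem{Val79a} L. G. Valiant, {\it The complexity of computing the permanent}, Theoret. Comput. Sci. {\bf 8} (1979) 189.

\bibitem{Val79b} L. G. Valiant, {\it Completeness classes in algebra}, Proc. 11th ACM STOC (1979) 249.

\bibitem{DHMTW} H. Dell, T. Husfeldt, D. Marx, N. Taslaman, M. Wahl\'en, {\it Exponential time complexity of the permanent and the Tutte polynomial}, ACM Trans. Algorithms {\bf 10} (2014), arXiv:1206.1775.

\bibitem{OAI26} OpenAI, {\it VP and VNP are different}, preprint, 23 November 2026, as cited in arXiv:2612.16495.

\bibitem{Ber84} S. J. Berkowitz, Inform. Process. Lett. {\bf 18} (1984) 147.

\end{thebibliography}

\end{document}
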